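# Negative introspection makes justification logic undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that JT45, the justification counterpart of S5, is undecidable. So are J5, J45, JD45 and the other standard justification logics with negative introspection. This holds for the total constant specification and for every other axiomatically appropriate schematic one. We also treat the symmetry axiom, and so complete the complexity classification of the justification counterparts of the modal cube: with the total specification, each is either $\Pi^p_2$-complete or $\Sigma^0_1$-complete. In JT45, even the set of formulas provably justified by one fixed term can be undecidable.

## 1. Introduction

Justification logic, introduced by Artemov [3], replaces $\Box A$ by $t{:}A$, read "$t$ justifies $A$". The basic logic J extends classical logic by

- (jK) $s{:}(A\to B)\to(t{:}A\to (s\cdot t){:}B)$,
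- (j+) $s{:}A\to(s+t){:}A$ and $t{:}A\to(s+t){:}A$.

In this paper, a *justification logic* is an extension of J by any subset of the following axioms, and it is named after them:

- (jD) $t{:}\bot\to\bot$,
- (jT) $t{:}A\to A$,
- (j4) $t{:}A\to{!t}{:}t{:}A$,
- (j5) $\neg t{:}A\to{?t}{:}\neg t{:}A$,
- (jB) $\neg A\to\bar{?}t{:}\neg t{:}A$.

These logics realize the fifteen logics of the modal cube [6, 7]. JT4 is the Logic of Proofs LP. The negative introspection axiom j5 is due to Pacuit [15] and Rubtsova [16]. Each logic also has a *constant specification*, which says which constants justify which axioms. The standard choice is the *total* one, in which every constant justifies every axiom.

### Previous results

The six logics without j5 and jB are J, JD, JT, J4, JD4 and LP. With the total specification, their derivability problems are in $\Pi^p_2$, by Kuznets [10, 11] and Achilleos [2]. Following Milnikel [12] and Buss and Kuznets [5], Achilleos [1] proved $\Pi^p_2$-hardness for all axiomatically appropriate schematic specifications. Their *reflected fragments*, consisting of the theorems of the form $t{:}A$, are in NP [9, 11]. Kuznets showed that a specially designed, decidable but non-schematic specification can make LP undecidable (see [11]).

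Achilleos [1] also constructed a four-agent logic with NEXP-complete satisfiability. It was the first justification logic shown to be harder than its modal counterpart under the standard assumptions on specifications, provided that $\mathrm{EXP}\ne\mathrm{NEXP}$.

For negative introspection, the best result is Studer's [17]: logics such as JT45 are decidable when the specification is *finite*. A finite specification does not let a logic internalize all its own proofs. To my knowledge, decidability for total or schematic specifications has remained open. The modal logics K5, K45, KD45 and S5 are only coNP-complete [8].

### New results

The terminology is recalled in Section 2.

**Theorem 1.** Let $L$ be a justification logic with j5 and an axiomatically appropriate schematic constant specification. Then derivability in $L$ is $\Sigma^0_1$-hard, already for formulas with one propositional variable. It is $\Sigma^0_1$-complete if the specification is recursively enumerable, in particular if it is total.

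Theorem 1 holds for any choice of propositional axioms and for both usual forms of axiom necessitation.

**Theorem 2.** Fix finitely many propositional axiom schemes including $A\to(B\to A)$, the necessitation rule AN! (as in [1]), and the total constant specification. A justification logic is then $\Pi^p_2$-complete if it has neither j5 nor jB, and $\Sigma^0_1$-complete otherwise.

The first alternative is the known result quoted above. The second is new.

**Theorem 3.**

(a) Each of the undecidable logics $L$ in Theorems 1 and 2 has a consistent formula $\Delta$ with the following property: every consistent set that contains $L\cup\{\Delta\}$ and is closed under modus ponens is undecidable.

If $L$ is as in Theorem 1 and also has j4, then in addition:

(b) there is a fixed term $t$ for which $\{A\mid L\vdash t{:}A\}$ is $\Sigma^0_1$-hard;

(c) derivability is $\Sigma^0_1$-hard for formulas with a single occurrence of $?$.

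By (a), these logics are not complete for any class of models with decidable truth relations, such as the finitary models used for LP [18].

Part (b) bears on a main motivation for justification logic. Artemov and Kuznets [4] proposed that a system avoids logical omniscience if, whenever it proves that $A$ is known, $A$ has a proof of size polynomial in that knowledge assertion. LP passes this test. We show that J45, JD45 and JT45 fail it, even with "computable" in place of "polynomial".

### The idea

A formula $\neg(T\cdot s_1\cdots s_m){:}G$ is a universal statement. It says that no choice of one formula justified by each $s_j$ yields $G$ by the reasoning $T$. If some $s_j$ is $?P$, this can force $P$ to justify infinitely many formulas. We use such statements to force the formulas justified by $P$ to be closed under the steps of a machine.

The obstacle is that $T$ justifies much more than we intend, especially under the total specification. We therefore let $T$ justify *every* theorem, and use only the fact that each occurrence of a term $s_j$ contributes a single formula. This observation also underlies the lower bounds in [1, 12]. It lets us refute $G$ in an auxiliary model where certain terms hold exactly one formula each. In that model, application performs exact pattern matching.

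## 2. Logics and models

### Syntax

Terms are built from infinitely many variables and constants by $\cdot,+,!,?,\bar?$. A logic has $?$ only if it has j5, and $\bar?$ only if it has jB. Formulas are built from propositional variables by Boolean connectives, with $\to$ primitive, and by $t{:}A$.

Application associates to the left and implication to the right. Unary operations bind more tightly than binary ones, and $\neg t{:}A$ means $\neg(t{:}A)$. A *substitution* replaces propositional variables by formulas. A *combinator* is a term built from constants by application alone.

The propositional axioms are either finitely many complete schemes or all tautologies. The rules are modus ponens and one of two forms of axiom necessitation.

- **AN!.** The specification $CS$ consists of formulas $c{:}A$ with $A$ an axiom. For each of them, the formulas $c{:}A$, ${!c}{:}c{:}A$, ${!!c}{:}{!c}{:}c{:}A,\dots$ are theorems. $CS$ is *axiomatically appropriate* if every axiom is justified by some constant.
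- **Iterated constants.** $CS$ consists of formulas $c_n{:}\cdots{:}c_1{:}A$ with $A$ an axiom, and its members are theorems. It is *axiomatically appropriate* if, whenever $B$ is an axiom or a member of $CS$, some $c{:}B$ is in $CS$.

A *schematic* specification assigns constants to whole axiom schemes. We use only the consequence that $CS$ is closed under substitution.

The following lemma is standard [1, 3].

**Lemma 4 (internalization).** Let $CS$ be axiomatically appropriate and schematic. If $L\vdash A$, there is a term $t$ with $L\vdash t{:}(A\sigma)$ for all substitutions $\sigma$. If $A$ is derivable without necessitation, $t$ can be chosen to be a combinator.

*Proof.* Induct on the derivation. For an axiom, take a constant that justifies it. For modus ponens, use application and jK. For a formula $s{:}B$ given by necessitation, take $!s$ under AN!, and a suitable constant under the other convention. ∎

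Let $\mathrm{Fm}$ be the set of formulas of the full language. Let $\mathrm{Ax}$ consist of all tautologies and all instances of the seven axioms in Section 1. Define:

- $L_0$, the closure of $\mathrm{Ax}$ under modus ponens;
- $L_1$, the closure under modus ponens of $\mathrm{Ax}$ and all $c{:}A$ with $c$ a constant and $A\in\mathrm{Ax}$;
- $L_\infty$, the closure of $\mathrm{Ax}$ under modus ponens and the rule "from $A$ infer $c{:}A$", for all constants $c$.

Every justification logic is contained in $L_\infty$. Those using AN! are contained in $L_1$, because $\mathrm{Ax}$ includes j4.

### Models

We use a version of Mkrtychev's semantics [14], and need only soundness.

An *evidence function* $E$ assigns a set of formulas to each term. Truth under $E$ is defined by induction on formulas. All propositional variables are true, the Boolean connectives are classical, and

$$t{:}A\text{ is true}\iff A\in E(t)\text{ and }A\text{ is true}.$$

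For sets of formulas, define the *product*
$$X\cdot Y=\{B\mid (A\to B)\in X\text{ for some }A\in Y\}.$$
Call $E$ a *model* if the following conditions hold for all $s,t,A$:

- (K) $E(s)\cdot E(t)\subseteq E(s\cdot t)$.
- (+) $E(s)\cup E(t)\subseteq E(s+t)$.
- (4) If $t{:}A$ is true, then $t{:}A\in E(!t)$.
- (5) If $t{:}A$ is false, then $\neg t{:}A\in E(?t)$.
- (B) If $A$ is false, then $\neg t{:}A\in E(\bar?t)$.

**Lemma 5.** Tautologies and instances of jT and jD are true under every evidence function. An instance of any other axiom is true if the corresponding condition holds for the terms in that instance. Hence every model satisfies $L_0$. A model satisfies $L_1$ if $E(c)\supseteq\mathrm{Ax}$ for all constants $c$, and it satisfies $L_\infty$ if $E(c)\supseteq L_\infty$ for all constants $c$.

*Proof.* The claims about axioms follow directly from the truth definition. For jB, note that $t{:}A$ is false whenever $A$ is false. The remaining claims follow by induction on derivations. ∎

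**Convention.** When we define an evidence function, every term not mentioned gets the value $\mathrm{Fm}$. Each model condition is a lower bound on the value of one compound term. So only the compound terms that we mention need checking.

We use two facts about a term $u=T\cdot s_1\cdots s_m$. First, jK derives $u{:}G$ from $T{:}(H_1\to\dots\to H_m\to G)$ and the formulas $s_j{:}H_j$. Second, say that $E$ is *computed along* $u$ if
$$E(T\cdot s_1\cdots s_j)=E(T\cdot s_1\cdots s_{j-1})\cdot E(s_j)\qquad(1\le j\le m).$$
In that case,
$$G\in E(u)\ \Longrightarrow\ (H_1\to\dots\to H_m\to G)\in E(T)\text{ for some }H_j\in E(s_j).\tag{1}$$

## 3. Machine steps as application tests

A *machine* has finitely many states, which are natural numbers, two counters, and finitely many instructions. An instruction leads from a state $q$ to a state $q'$. It increments a counter, decrements a nonzero counter, or checks that a counter is zero. Nondeterminism is allowed.

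Write $C\Rightarrow C'$ for one step between configurations. A set of configurations is *closed* if it is closed under $\Rightarrow$. Fix a machine.

### Coding

Fix a propositional variable $p$. Define *pairs* and *numerals* by
$$\langle A,B\rangle=A\to(B\to A),\qquad \overline0=\langle p,p\rangle,\qquad\overline{n+1}=\langle p,\overline n\rangle.$$
A pair determines both of its components. For a configuration $C=(q,m,n)$, put
$$\mathrm{code}(C)=\langle\overline q,\langle\overline m,\overline n\rangle\rangle,\qquad \widehat C=\mathrm{code}(C)\to p.$$
For a set $U$ of configurations, put
$$U^+=\{\widehat C\mid C\in U\},\qquad U^-=\{A\to p\mid A\in\mathrm{Fm}\setminus U^+\}.$$
All members of $U^+\cup U^-$ are true under every evidence function, and $U^-\cdot U^+=\varnothing$.

A *pattern* is built by pairing from $p$ and two further propositional variables $\xi,\eta$. An instruction from $q$ to $q'$ on the first counter has the following patterns $\lambda,\rho$. The second counter is treated symmetrically.

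| Instruction | $\lambda$ | $\rho$ |
|---|---|---|
| increment | $\langle\overline q,\langle\xi,\eta\rangle\rangle$ | $\langle\overline{q'},\langle\langle p,\xi\rangle,\eta\rangle\rangle$ |
| decrement | $\langle\overline q,\langle\langle p,\xi\rangle,\eta\rangle\rangle$ | $\langle\overline{q'},\langle\xi,\eta\rangle\rangle$ |
| zero check | $\langle\overline q,\langle\overline0,\eta\rangle\rangle$ | $\langle\overline{q'},\langle\overline0,\eta\rangle\rangle$ |

The codes of every step arise by substituting numerals for $\xi,\eta$. Conversely, let $\theta$ fix $p$ and send neither $\xi$ nor $\eta$ to $p$. Then
$$\lambda\theta=\mathrm{code}(C)\quad\text{implies}\quad\rho\theta=\mathrm{code}(C')\text{ for some }C'\text{ with }C\Rightarrow C'.\tag{2}$$
The restriction on $\theta$ prevents the decrement pattern from matching zero.

### Tests

Consider formal symbols $r,e_1,\dots,e_N$, and call the $e_i$ *registers*. A *register term* is built from these symbols by application. An *assignment* is a tuple of formulas $F=(F_1,\dots,F_N)$. It determines a partial evaluation of register terms:
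$$\mathrm{val}(r)=p,\qquad\mathrm{val}(e_i)=F_i,\qquad \mathrm{val}(a\cdot b)=B\ \text{ if }\ \mathrm{val}(a)=(\mathrm{val}(b)\to B).$$
In all other cases the value is undefined. A *test* is a finite set $W$ of register terms. An assignment *passes* $W$ if $\mathrm{val}(w)=p$ for all $w\in W$.

**Lemma 6.** For some $N$, every instruction $I$ has a test $W_I$, with $e_1\cdot r$ and $e_2\cdot r$ among its subterms, such that the following hold.

(a) Some assignment $F^I$ consisting of pairs passes $W_I$ and has
$$F^I_1=p\to B^I,\qquad F^I_2=p\to(A^I\to p).$$
Whenever $I$ leads from $C$ to $C'$, there is a substitution $\sigma$ fixing $p$ with $A^I\sigma=\widehat C$ and $B^I\sigma=\widehat{C'}$.

(b) Let $F$ be any assignment that passes $W_I$. Then each $F_i$ is a pair or an implication with antecedent $p$. Moreover, $F_1=p\to B_1$ and $F_2=p\to B_2$, where for every closed set $U$,
$$B_1\in U^+\quad\text{or}\quad B_2\in U^-.$$

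*Proof.* To *impose* $a\approx b$, take a fresh register $e$ and add $e\cdot r\cdot a$ and $e\cdot r\cdot b$ to the test. Both terms have value $p$ exactly when $a$ and $b$ have a common value $Z$ and $\mathrm{val}(e)=\langle p,Z\rangle$.

Reserve $e_1,e_2,e_3$. Let $\lambda,\rho$ be the patterns of $I$. Put $a_p=r$, and take a fresh register $a_\pi$ for every other subpattern $\pi$ of $\lambda$ or $\rho$. Build the test as follows.

- For $\pi=\langle\alpha,\beta\rangle$, impose $a_\pi\cdot a_\alpha\cdot a_\beta\approx a_\alpha$. This says that $\mathrm{val}(a_\pi)=\langle\mathrm{val}(a_\alpha),\mathrm{val}(a_\beta)\rangle$.
- For $\pi\in\{\xi,\eta\}$, impose $a_\pi\cdot r\approx a_\pi\cdot r$. This says that $\mathrm{val}(a_\pi)$ is an implication with antecedent $p$.
- Add the terms $e_1\cdot r\cdot a_\rho$, $\ e_3\cdot r\cdot a_\lambda$ and $e_2\cdot r\cdot(e_3\cdot r)$.

Choose $N$ large enough for all instructions. For each unused register $e$, add $e\cdot r\cdot r$, which says that $\mathrm{val}(e)=\langle p,p\rangle$.

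Suppose $F$ passes. The claim about the shape of each $F_i$ follows from the construction. By induction on patterns, $\mathrm{val}(a_\pi)=\pi\theta$ for a substitution $\theta$ as in (2). The three terms in the last item then give
$$F_1=p\to(\rho\theta\to p),\qquad F_3=p\to(\lambda\theta\to p),\qquad F_2=p\to((\lambda\theta\to p)\to p).$$
If $B_2\notin U^-$, then $\lambda\theta=\mathrm{code}(C)$ for some $C\in U$. By (2) and the closure of $U$, we get $B_1\in U^+$. This proves (b).

For (a), let $\theta$ send $\xi$ to $\langle p,\xi\rangle$ and $\eta$ to $\langle p,\eta\rangle$. Give $a_\pi$ the value $\pi\theta$, and give the other registers the values required above. All register values are pairs, and the test is passed. Put $A^I=\lambda\theta\to p$ and $B^I=\rho\theta\to p$. The required $\sigma$ exists because every numeral has the form $\langle p,Z\rangle$. ∎

### Simulations

Let $K$ be $L_1$ or $L_\infty$, and let $L\subseteq K$. A *simulation in $L$ over $K$* consists of a formula $\Phi$ and a term $P$ with the following properties, where $[C]$ abbreviates $P{:}\widehat C$.

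- **(S1)** If $C\Rightarrow C'$, then $L\vdash\Phi\to([C]\to[C'])$.
- **(S2)** For each closed set $U$, some model satisfies $K$ and $\Phi$, and makes $[C]$ true exactly for $C\in U$.

## 4. Simulation with negative introspection

**Proposition 7.** If $L$ is as in Theorem 1, every machine has a simulation in $L$ over $L_\infty$.

### Construction

By Lemma 4, there is a combinator $k$ with $L\vdash k{:}(p\to\langle A,B\rangle)$ for all $A,B$. Take distinct justification variables $r,y,z,g_1,\dots,g_N$, and put
$$e_i=k\cdot g_i,\qquad P=e_1\cdot y,\qquad Q=e_2\cdot z.$$
Register terms now denote actual terms, and their decomposition into $r,e_1,\dots,e_N$ is unique.

By jK,
$$L\vdash g_i{:}p\to e_i{:}\langle A,B\rangle.\tag{3}$$
Apply Lemma 4 to the contrapositive of (3) with $\xi,\eta$ in place of $A,B$. This gives terms $\nu_i$ such that, for all $A,B$,
$$L\vdash\nu_i{:}(\neg e_i{:}\langle A,B\rangle\to\neg g_i{:}p).\tag{4}$$

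For each instruction $I$, let
$$G_I\ =\ r{:}p\to\Big(\neg y{:}p\wedge\neg z{:}p\wedge\bigwedge_{w\in W_I}w{:}p\Big).$$
Consider these $N+2$ terms and hypotheses.

| $j$ | Term $s_j$ | Hypothesis $H_j$ |
|---|---|---|
| $1,\dots,N$ | $??e_j$ | $\neg\,{?e_j}{:}\neg e_j{:}F^I_j$ |
| $N+1$ | $?P$ | $\neg P{:}B^I$ |
| $N+2$ | $?Q$ | $\neg Q{:}(A^I\to p)$ |

The formula $H_1\to\dots\to H_{N+2}\to G_I$ is derivable without necessitation. Indeed, for $j\le N$, the contrapositive of j5 turns $H_j$ into $e_j{:}F^I_j$. The last two hypotheses then give $\neg y{:}p$ and $\neg z{:}p$ by jK. Finally, given $r{:}p$, repeated use of jK gives $w{:}p$ for every $w\in W_I$, because $F^I$ passes the test.

Let $T_I$ be a combinator for this implication, as in Lemma 4, and put $u_I=T_I\cdot s_1\cdots s_{N+2}$. Define
$$\Phi\ =\ \neg(Q\cdot P){:}p\ \wedge\ \bigwedge_{i\le N}\neg(\nu_i\cdot{?e_i}){:}\neg g_i{:}p\ \wedge\ \bigwedge_I\neg u_I{:}G_I.$$

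### Proof of (S1)

Let $I$ lead from $C$ to $C'$, and take $\sigma$ from Lemma 6(a). Reason in $L$ from $\Phi$, $[C]$ and $\neg[C']$. We derive $s_j{:}(H_j\sigma)$ for every $j$.

For $j\le N$, the formula $F^I_j\sigma$ is a pair. If ${?e_j}{:}\neg e_j{:}(F^I_j\sigma)$ held, then (4) and jK would give $(\nu_j\cdot{?e_j}){:}\neg g_j{:}p$, contrary to $\Phi$. So $H_j\sigma$ holds.

The formula $H_{N+1}\sigma$ is the assumption $\neg[C']$. From $P{:}\widehat C$ and $\neg(Q\cdot P){:}p$, jK gives $\neg Q{:}(\widehat C\to p)$, which is $H_{N+2}\sigma$.

In every case, j5 turns $H_j\sigma$ into $s_j{:}(H_j\sigma)$. Since $G_I\sigma=G_I$, we obtain $u_I{:}G_I$, contrary to $\Phi$.

### Proof of (S2)

Let $U$ be closed, and put $\Theta=\{A\mid(p\to A)\in L_\infty\}$. Every model of $L_\infty$ satisfies $\Theta$. Define $E$ as follows.

- $E(t)=L_\infty$ for every combinator $t$.
- $E(g_i)=\{p\}$ and $E(e_i)=\Theta$.
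- $E(y)=E(z)=E(Q\cdot P)=\varnothing$, $\ E(P)=U^+$ and $E(Q)=U^-$.
- $E(?P)=\{\neg P{:}B\mid B\notin U^+\}$ and $E(?Q)=\{\neg Q{:}B\mid B\notin U^-\}$.
- $E(??e_i)$ consists of all formulas $\neg\,{?e_i}{:}A$, except those where $A=\neg e_i{:}F$ with $F\notin\Theta$.
- $E$ is computed along each $u_I$.

Note that $E(?e_i)=\mathrm{Fm}$ by our convention.

We check that $E$ is a model. Condition (K) holds at combinators by modus ponens, and at $e_i$ by the definition of $\Theta$. At $P$, $Q$ and $Q\cdot P$, the relevant product is empty. Along $u_I$, the condition holds by definition.

Condition (5) holds at $?P$ and $?Q$ because the members of $U^+$ and $U^-$ are true. For $??e_i$, consider an excepted formula $A=\neg e_i{:}F$ with $F\notin\Theta$. It is true, so ${?e_i}{:}A$ is true, and condition (5) requires nothing for it.

Thus $E$ is a model, and it satisfies $L_\infty$ by Lemma 5. It makes $[C]$ true exactly for $C\in U$. The first conjunct of $\Phi$ is true by definition. The conjuncts involving $\nu_i$ are true because $\neg g_i{:}p$ is false. It remains to prove $G_I\notin E(u_I)$.

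Suppose otherwise. By (1), $L_\infty$ contains an implication with conclusion $G_I$ and hypotheses
$$\neg\,{?e_i}{:}A_i\quad(i\le N),\qquad\neg P{:}B_1,\qquad\neg Q{:}B_2.\tag{5}$$
Here $B_1\notin U^+$ and $B_2\notin U^-$, and if $A_i$ has the form $\neg e_i{:}F$, then $F\in\Theta$. In that case put $F_i=F$, and otherwise put $F_i=p$. Either way, $F_i\in\Theta$.

Define a second evidence function $E'$ as follows.

- $E'(g_i)=\varnothing$, $\ E'(e_i)=\{F_i\}$ and $E'(r)=\{p\}$.
- $E'(y)=\varnothing$ if $F_1=(p\to B_1)$, and $E'(y)=\{p\}$ otherwise.
- $E'(z)=\varnothing$ if $F_2=(p\to B_2)$, and $E'(z)=\{p\}$ otherwise.
- $E'(a\cdot b)=E'(a)\cdot E'(b)$ whenever $a,b$ are built by application from $e_1,\dots,e_N,r,y,z$.
- $E'(?e_i)=\{\neg e_i{:}F\mid F\in\mathrm{Fm}\}$.

Condition (K) holds at $e_i$ because $E'(g_i)$ is empty, and the other conditions are immediate. Constants have value $\mathrm{Fm}$, so $E'$ is a model of $L_\infty$. Hence each $F_i$ is true in $E'$, and so is each $e_i{:}F_i$.

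All the hypotheses displayed in (5) are true in $E'$. Indeed, either $A_i$ is the false formula $\neg e_i{:}F_i$, or $A_i\notin E'(?e_i)$. The choices of $E'(y)$ and $E'(z)$ ensure that $B_1\notin E'(P)$ and $B_2\notin E'(Q)$.

Therefore $G_I$ is true in $E'$, and so is its antecedent $r{:}p$. Since $y{:}p$ and $z{:}p$ are then false, we have
$$F_1=p\to B_1,\qquad F_2=p\to B_2.$$
For a register term $a$, the set $E'(a)$ is $\{\mathrm{val}(a)\}$ if the value under $F=(F_1,\dots,F_N)$ is defined, and is empty otherwise. Since $w{:}p$ is true for every $w\in W_I$, the assignment $F$ passes $W_I$. Lemma 6(b) gives $B_1\in U^+$ or $B_2\in U^-$, a contradiction. ∎

### One occurrence of the negative verifier

**Proposition 8.** If $L$ also has j4, there is a simulation over $L_\infty$ in which $?$ occurs once in $\Phi$ and does not occur in $P$.

*Proof.* Keep $e_i$ and $P$. Obtain $G'_I$ from $G_I$ by replacing $\neg z{:}p$ with $(e_2\cdot r\cdot P){:}p$, and put $G'=\bigvee_I G'_I$. The hypotheses
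$$e_1{:}F^I_1,\ \dots,\ e_N{:}F^I_N,\quad P{:}A^I,\quad\neg P{:}B^I$$
imply $G'$ without necessitation. Let $T'_I$ be a combinator for this implication, and let $T$ be the sum of the $T'_I$. Put
$$u=T\cdot{!e_1}\cdots{!e_N}\cdot{!P}\cdot{?P},\qquad\Phi=\Big(\bigwedge_i g_i{:}p\Big)\wedge\neg u{:}G'.$$

For (S1), assume $\Phi$, $[C]$ and $\neg[C']$, and take $I,\sigma$ as before. By (3), the $\sigma$-instances of all the hypotheses hold. Then j4, j5, j+ and jK give $u{:}G'$, a contradiction.

For (S2), keep the values of $E$ on combinators and on $g_i,e_i,y,P,{?P}$. Give sums of combinators the value $L_\infty$. Put
$$E(!e_i)=\{e_i{:}F\mid F\in\Theta\},\qquad E(!P)=\{P{:}A\mid A\in U^+\},$$
and compute $E$ along $u$. This is a model of $L_\infty$ in which each $g_i{:}p$ is true.

If $G'\in E(u)$, then $G'$ follows over $L_\infty$ from hypotheses $e_i{:}F_i$, $P{:}A$ and $\neg P{:}B_1$, where $F_i\in\Theta$, $A\in U^+$ and $B_1\notin U^+$. Define $E'$ as before, omitting $z$, but put
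$$E'(P)=(E'(e_1)\cdot E'(y))\cup\{A\}$$
and use this value in the products at larger terms. This model of $L_\infty$ satisfies the hypotheses, since $A$ is true and $A\ne B_1$.

So some $G'_I$ is true in $E'$. Then $F$ passes $W_I$, $F_1=p\to B_1$, and $E'(P)=\{A\}$. The new conjunct gives $F_2=p\to(A\to p)$. Since $(A\to p)\notin U^-$, this contradicts Lemma 6(b). ∎

## 5. Simulation with symmetry

**Proposition 9.** Suppose $L$ has jB, the rule AN!, the total specification, and the axiom scheme $A\to(B\to A)$. Then every machine has a simulation in $L$ over $L_1$.

Here we run the test one level higher, on a term that encodes a derivation showing that the test is passed.

### Construction

Take distinct justification variables $r,h,y,z$. Let $V_I$ be the set of subterms of members of $W_I$ that are applications. Take distinct *constants* $e_1,\dots,e_N,k_1,k_2$ and $d_v$ for $v\in\bigcup_I V_I$. For subterms of the tests, define
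$$r^\sharp=h,\qquad e_i^\sharp={!e_i},\qquad(a\cdot b)^\sharp=d_{a\cdot b}\cdot a^\sharp\cdot b^\sharp.$$
Put
$$P=e_1\cdot r,\qquad Q=e_2\cdot r,\qquad P'=k_1\cdot P^\sharp\cdot y,\qquad Q'=k_2\cdot Q^\sharp\cdot z,$$
$$G_I\ =\ h{:}r{:}p\to\Big(\neg y{:}p\wedge\neg z{:}p\wedge\bigwedge_{w\in W_I}w^\sharp{:}w{:}p\Big).$$

List the following terms $s_j$ and hypotheses $H_j$ in a fixed order, $j=1,\dots,m$. Values are computed under $F^I$.

| Term | Hypothesis |
|---|---|
| $!!e_i$, for $i\le N$ | ${!e_i}{:}e_i{:}F^I_i$ |
| $!d_v$, for $v=a\cdot b\in V_I$ | $d_v{:}\big(a{:}\mathrm{val}(a)\to(b{:}\mathrm{val}(b)\to v{:}\mathrm{val}(v))\big)$ |
| $!k_1$ | $k_1{:}\langle P{:}B^I,\ p\rangle$ |
| $!k_2$ | $k_2{:}\langle Q{:}(A^I\to p),\ p\rangle$ |
| $\bar?P'$ | $\neg P'{:}P{:}B^I$ |
| $\bar?Q'$ | $\neg Q'{:}Q{:}(A^I\to p)$ |

These hypotheses imply $G_I$ without necessitation. Given $h{:}r{:}p$, the first two rows yield $v^\sharp{:}v{:}\mathrm{val}(v)$ for every subterm $v$ of the test, by induction and jK. In particular, they yield each $w^\sharp{:}w{:}p$, as well as $P^\sharp{:}P{:}B^I$ and $Q^\sharp{:}Q{:}(A^I\to p)$. The remaining rows then give $\neg y{:}p$ and $\neg z{:}p$.

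Let $T_I$ be a combinator for this implication, and put
$$u_I=T_I\cdot s_1\cdots s_m,\qquad\Phi=\neg(Q\cdot P){:}p\wedge\bigwedge_I\neg u_I{:}G_I.$$

### Proof of (S1)

Assume $\Phi$, $[C]$ and $\neg[C']$, and take $I,\sigma$ as before. In the first four rows, $s_j{:}(H_j\sigma)$ is given by AN!, because pairs and instances of jK are axioms. In the last two rows, it follows by jB from $\neg P{:}\widehat{C'}$ and $\neg Q{:}(\widehat C\to p)$. The latter formula is derived as in Section 4. Hence $u_I{:}G_I$, contrary to $\Phi$.

### Proof of (S2)

Let $U$ be closed. Let $\Gamma$ be the set of tautological consequences of
$$\{p\}\cup\{P{:}A\mid A\in U^+\}\cup\{Q{:}A\mid A\in U^-\}.$$
Define $E$ as follows.

- For every constant $c$, put $E(c)=\mathrm{Ax}$, $\ E(!c)=\{c{:}A\mid A\in\mathrm{Ax}\}$ and $E(!!c)=\{{!c}{:}c{:}A\mid A\in\mathrm{Ax}\}$.
- All other combinators have value $L_0$.
- $E(r)=E(Q\cdot P)=\varnothing$, $\ E(P)=U^+$ and $E(Q)=U^-$.
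- $E(\bar?t)=\{\neg t{:}Z\mid Z\notin\Gamma\}$ for $t\in\{P',Q'\}$.
- $E$ is computed along each $u_I$.

Every member of $\Gamma$ is true, which gives condition (B). The other conditions are immediate. So $E$ is a model of $L_1$, and again it suffices to prove $G_I\notin E(u_I)$.

Suppose otherwise. By (1), $G_I$ follows over $L_0$ from hypotheses
$${!e_i}{:}e_i{:}F_i,\quad d_v{:}D_v,\quad k_1{:}K_1,\quad k_2{:}K_2,\quad\neg P'{:}Z_1,\quad\neg Q'{:}Z_2,\tag{6}$$
with $i\le N$ and $v\in V_I$. Here $F_i,D_v,K_1,K_2\in\mathrm{Ax}$ and $Z_1,Z_2\notin\Gamma$.

Define $E'$ by
$$E'(e_i)=\{F_i\},\quad E'(!e_i)=\{e_i{:}F_i\},\quad E'(d_v)=\{D_v\},\quad E'(k_j)=\{K_j\},\quad E'(h)=\{r{:}p\}.$$
Use products for all applications built from $!e_i,d_v,k_1,k_2,h,y,z$. Put $E'(y)=\varnothing$ if $(p\to Z_1)\in E'(k_1\cdot P^\sharp)$, and $E'(y)=\{p\}$ otherwise. Define $E'(z)$ in the same way from $Z_2$ and $k_2\cdot Q^\sharp$. This is not circular, since $y,z$ do not occur in $P^\sharp,Q^\sharp$.

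The function $E'$ is a model, so it satisfies $L_0$. It therefore satisfies (6), and hence $G_I$. It also satisfies $h{:}r{:}p$. Each $E'(v^\sharp)$ has at most one element, so
$$(p\to Z_1)\in E'(k_1\cdot P^\sharp),\qquad(p\to Z_2)\in E'(k_2\cdot Q^\sharp),\tag{7}$$
$$E'(w^\sharp)=\{w{:}p\}\qquad(w\in W_I).\tag{8}$$
By (8), every such $w{:}p$ follows by modus ponens alone from the set
$$S=\{r{:}p\}\cup\{e_i{:}F_i\mid i\le N\}\cup\{D_v\mid v\in V_I\}.$$
We show that these derivations must have the intended form. From now on, values are computed under $F=(F_1,\dots,F_N)$.

*Step 1: $F$ passes $W_I$.* Give $r$ the value $\{p\}$, give $e_i$ the value $\{F_i\}$, and use products on register terms. This defines a model. It satisfies all axioms, hence $S$, and hence every $w{:}p$ with $w\in W_I$. So $F$ passes.

By Lemma 6(b), each $F_i$ is a pair or has antecedent $p$. No instance of jK has either form. Thus no $F_i$ is an instance of jK.

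*Step 2: every $D_v$ is an instance of jK.* Fix $v\in V_I$. Let $E_v$ be empty on the register terms that have $v$ as a subterm, and $\mathrm{Fm}$ elsewhere. It meets all model conditions except (K) at $v$. By Lemma 5, every axiom false under $E_v$ is an instance of jK whose final conclusion has the form $v{:}B$.

In particular, $r{:}p$ and all $e_i{:}F_i$ are true under $E_v$. But $w{:}p$ is false for some $w\in W_I$, so some member of $S$ is false. Hence some $D_{v'}$ is an instance of jK ending in $v{:}B$.

Different terms $v$ require different instances, and there are only $|V_I|$ formulas $D_{v'}$. So all of them are instances of jK.

*Step 3: $E'(v^\sharp)=\{v{:}\mathrm{val}(v)\}$ for every subterm $v$ of the test.* Suppose $v=a\cdot b$ and $E'(v^\sharp)=\{v{:}B\}$. Since $v^\sharp=d_v\cdot a^\sharp\cdot b^\sharp$ and $D_v$ is an instance of jK, there is an $A$ with
$$E'(a^\sharp)=\{a{:}(A\to B)\},\qquad E'(b^\sharp)=\{b{:}A\}.$$
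Descending from (8), we find for each subterm $v$ a unique $Y_v$ with $E'(v^\sharp)=\{v{:}Y_v\}$, and these satisfy $Y_a=Y_b\to Y_{a\cdot b}$. At the leaves, $Y_r=p$ and $Y_{e_i}=F_i$. Thus $Y_v=\mathrm{val}(v)$.

*Step 4: the contradiction.* Put $B_1=\mathrm{val}(P)$ and $B_2=\mathrm{val}(Q)$. By (7) and Step 3,
$$K_1=\big(P{:}B_1\to(p\to Z_1)\big),\qquad K_2=\big(Q{:}B_2\to(p\to Z_2)\big).$$
By Lemma 6(b), $B_1\in U^+$ or $B_2\in U^-$.

Suppose $B_1\in U^+$. If $K_1$ is a tautology, then $Z_1\in\Gamma$. Otherwise $K_1$ is an instance of jT, since no other justification axiom has this shape. Then $B_1=p\to Z_1$. Members of $U^+$ have consequent $p$, so $Z_1=p\in\Gamma$. Both cases contradict $Z_1\notin\Gamma$.

If $B_2\in U^-$, the same argument contradicts $Z_2\notin\Gamma$. ∎

## 6. Proofs of the theorems

For $i=0,1$, let $X_i$ be the set of $n$ such that the $n$th partial computable function has value $i$ on input $n$. These sets are disjoint, $\Sigma^0_1$-complete and recursively inseparable.

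There is a machine with configurations $C_{\rm in},C_{\rm out}$ and a computable sequence of configurations $C_n$ such that
$$n\in X_0\text{ implies }C_{\rm in}\Rightarrow^*C_n,\qquad n\in X_1\text{ iff }C_n\Rightarrow^*C_{\rm out},\qquad C_{\rm in}\not\Rightarrow^*C_{\rm out}.\tag{9}$$

To obtain it, first allow many counters. The machine guesses $n$ and runs a recognizer for $X_0$ on a copy of it. On acceptance, it enters a distinguished state with only $n$ stored; this is $C_n$. It then runs a recognizer for $X_1$, and on acceptance clears its counters and stops. Now apply Minsky's prime-power encoding into two counters [13, Chapter 14]. The encoding works instruction by instruction and preserves reachability between encoded configurations.

Take a simulation $(\Phi,P)$ of this machine in $L$ over $K$, and put
$$\Psi_n=\Phi\to([C_n]\to[C_{\rm out}]).$$
If $n\in X_1$, then $L\vdash\Psi_n$ by (S1). If $n\notin X_1$, apply (S2) to the set of configurations reachable from $C_n$. This gives a model of $K$ in which $\Psi_n$ is false. Therefore
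$$n\in X_1\iff L\vdash\Psi_n\iff\Psi_n\in K.\tag{10}$$
Since $\Phi$ and $P$ are fixed, the map $n\mapsto\Psi_n$ is computable. In fact, (10) shows that every set of formulas between $L$ and $K$ is $\Sigma^0_1$-hard.

**Theorems 1, 2 and 3(c).** Apply (10) with Propositions 7, 9 and 8. The only propositional variable in $\Psi_n$ is $p$. When $CS$ is recursively enumerable, so is $L$. The $\Pi^p_2$ cases of Theorem 2 are the results of [1, 2, 10, 11] stated in the introduction. ∎

**Theorem 3(a).** Put
$$\Delta=\Phi\wedge[C_{\rm in}]\wedge\neg[C_{\rm out}].$$
It is consistent, by (9) and by (S2) applied to the configurations reachable from $C_{\rm in}$.

Let $S\supseteq L\cup\{\Delta\}$ be consistent and closed under modus ponens. By (S1), $S$ contains $[C_n]$ for $n\in X_0$, and contains $\neg[C_n]$ for $n\in X_1$. So $\{n\mid[C_n]\in S\}$ separates $X_0$ from $X_1$, and $S$ is undecidable. ∎

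**Theorem 3(b).** Use the simulation of Proposition 7, and let
$$\Psi=\Phi\to(P{:}\xi\to[C_{\rm out}]).$$
Each $\Psi_n$ is a substitution instance of $\Psi$. The formula $\Psi$ is propositionally equivalent to a disjunction of formulas $\ell_j$, each of the form $t_j{:}A_j$ or $\neg t_j{:}A_j$. Put $t'_j={!t_j}$ in the first case and $t'_j={?t_j}$ in the second. Every substitution instance of $\ell_j\to t'_j{:}\ell_j$ is an axiom.

Let $b_j$ be a term for the tautology $\ell_j\to\Psi$, as in Lemma 4. Let $t$ be the sum of the terms $b_j\cdot t'_j$. Then $L\vdash\Psi_n\to t{:}\Psi_n$ for all $n$. Conversely, if $L\vdash t{:}\Psi_n$, then $\Psi_n\in L_\infty$ by jT. By (10),
$$L\vdash t{:}\Psi_n\iff n\in X_1.\qquad∎$$

This also proves the claim about logical omniscience. Fix any proof system for $L$ with decidable proof checking. Suppose that whenever $L\vdash t{:}A$, the formula $A$ had a proof whose length in bits was computably bounded in the length of $t{:}A$. A bounded search for a proof of $\Psi_n$ would then decide $X_1$.

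## 7. The hypotheses on the specification

Neither hypothesis on the specification can be dropped from Theorem 1. The empty specification is schematic, and $\mathrm{JT45}_\varnothing$ is decidable by Studer's theorem [17]. For the other hypothesis we have the following.

**Proposition 10.** There is a decidable, axiomatically appropriate specification for which JT45 is decidable.

*Proof.* Use AN!. In the presence of j4, all its conclusions follow from the members of $CS$. Enumerate the axioms effectively as $A_0,A_1,\dots$. Choose a strictly increasing computable $f$ such that $f(n)$ exceeds the index of every constant in $A_n$. Let $CS=\{c_{f(n)}{:}A_n\mid n\ge0\}$, which is decidable and axiomatically appropriate.

Given a formula $B$, let $m$ bound the indices of its constants. Call a term *old* if all its constants have index at most $m$. The finite set $CS_m=\{c_{f(n)}{:}A_n\mid f(n)\le m\}$ contains only old terms.

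Let $\pi$ erase from a formula every prefix "$t{:}$" with $t$ not old. It maps each axiom to an axiom or to a propositional consequence of instances of jT. It fixes $B$ and the members of $CS_m$, and it maps each other member of $CS$ to some $\pi(A_n)$. Applying $\pi$ to derivations gives
$$\mathrm{JT45}_{CS}\vdash B\iff\mathrm{JT45}_\varnothing\vdash\bigwedge CS_m\to B.$$
The right side is decidable by [17]. ∎

For logics with jB but without j5, Proposition 9 uses AN! and the total specification. We have not determined whether it extends to iterated constants, or to all axiomatically appropriate schematic specifications.
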